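# An Exact Local Condition for Parton Percolation and the Onset of J/ψ Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a local condition for parton percolation that is necessary and sufficient for every continuous collision profile, in the limit of small partons. The filling factor of the largest cluster, taken with respect to its excluded area, lies strictly below, at, or strictly above the uniform threshold $\nu_c$ exactly when the peak density does. We also prove that the critical cluster filling factor $\eta_c$, so far known only from simulations, exists and is the same for all profiles. The global threshold, in contrast, depends on the profile. In the same limit the J/ψ survival probability has no step. For nuclei with sharp surfaces, the onset requires more participants in In–In than in Pb–Pb collisions, whatever the parton parameters.

## 1. Introduction

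The primary partons of a nuclear collision can be pictured as discs in the transverse plane. At sufficient density they form a connected cluster of nuclear size, which has been proposed as a pre-equilibrium cause of charmonium suppression. A charmonium state is small and the nuclear profile is far from flat, so this proposal needs a local criterion for percolation.

Digal, Fortunato and Satz [1] suggested one: percolation begins when the filling factor of the largest cluster reaches $\eta_c\simeq1.72$. From simulations of one nuclear profile at three sizes, they concluded that both $\eta_c$ and the global threshold $\nu_c\simeq1.13$ are the same as in a uniform medium. They then predicted stepwise J/ψ suppression. Other simulations with non-uniform profiles find thresholds that depend on the profile [2,3].

Several related results are rigorous. Penrose determined the size of the large clusters of a non-uniform distribution [4]. On lattices, large clusters at and above threshold have a fixed ratio of perimeter to size (see [5,6] and references there). Kesten constructed the incipient infinite cluster [7]. Járai showed that, on a uniform critical lattice, it describes the neighbourhood of a random site of the largest cluster [8]. To our knowledge, no criterion based on the density of the largest cluster has been proved for discs in a non-uniform medium, and the existence of $\eta_c$ has not been shown.

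We first prove an exact criterion, valid on both sides of the threshold. We then prove the existence and profile independence of $\eta_c$. Finally we derive the consequences for the suppression pattern. All results are analytic.

## 2. Local Parton Percolation Conditions

Take the parton radius as the unit of length. The disc centres form a Poisson process of intensity $\nu(x)/\pi$, where

$$\nu(x)=\varphi(x/R).$$

The profile $\varphi\ge0$ is any continuous function of compact support, with maximum $\nu_0>0$. A Woods–Saxon profile may be cut off smoothly at any radius. We write "w.h.p." for "with probability tending to one as $R\to\infty$", and $B(x,\rho)$ for a ball, omitting $x$ when it is the origin.

A cluster $C$ has $N(C)$ discs and covers an area $|C|$. Its *excluded region* $\hat C$ consists of the points within distance 2 of one of its centres. No centre of another cluster can lie there. Define

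$$\eta(C)=\frac{\pi N(C)}{|C|},\qquad \kappa(C)=\frac{\pi N(C)}{|\hat C|}.\tag{1}$$

The first is the cluster filling factor of [1]. Let $C_*$ be the cluster with the most discs, and $N_*=N(C_*)$. To break ties, give each disc an independent uniform mark in $[0,1]$ and prefer the cluster with the smallest mark.

**Theorem 1.** *For every profile:*

- *if $\nu_0<\nu_c$, there is $\delta>0$ such that $\kappa(C_*)\le\nu_c-\delta$ w.h.p.;*
- *if $\nu_0=\nu_c$, then $\kappa(C_*)\to\nu_c$ in probability;*
- *if $\nu_0>\nu_c$, there is $\delta>0$ such that $\kappa(C_*)\ge\nu_c+\delta$ w.h.p.*

A cluster of order $R^2$ discs exists precisely when $\nu_0>\nu_c$ [4]. Hence $\kappa(C_*)=\nu_c$ is an exact local percolation condition. It needs no constant beyond the known $\nu_c\simeq1.128$ [9].

Let $K(x)$ be the number of discs covering $x$. Write $x\leftrightarrow Y$ if $x$ is covered by a cluster that meets the set $Y$.

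**Theorem 2.** *In a uniform medium with $\nu\ge\nu_c$, the limit*

$$\bar\eta(\nu)=\lim_{\rho\to\infty}E\,[K(0)\mid 0\leftrightarrow\partial B(\rho)]\tag{2}$$

*exists, is continuous in $\nu$, and satisfies $\nu/(1-e^{-\nu})\le\bar\eta(\nu)\le\nu+1$. Put $\eta_c=\bar\eta(\nu_c)$, and set $\bar\eta=\eta_c$ below $\nu_c$. For all $\delta>0$ and $\nu_1>\nu_c$ there is $\epsilon>0$ such that every profile with $\nu_c-\epsilon<\nu_0\le\nu_1$ satisfies*

$$\limsup_{R\to\infty}P\left(\Big|\eta(C_*)-\frac1{|C_*|}\int_{C_*}\bar\eta(\nu(x))\,dx\Big|>\delta\right)\le\delta.\tag{3}$$

In particular, $\eta(C_*)\to\eta_c$ in probability for every profile with $\nu_0=\nu_c$. The same value is approached from either side of the threshold.

We use the following known facts.

(a) Increasing functions of a Poisson process are positively correlated (Harris inequality [10]). The probability that an increasing event occurs on $i$ disjoint sets of marked points is at most the $i$-th power of its probability (BK inequality [11]).

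(b) At $\nu_c$ there is no infinite cluster, and large rectangles of fixed shape are crossed with probability bounded away from zero. For $\nu>\nu_c$, the probability of a vacant path decays exponentially with its diameter [12, Theorems 1.1 and 1.2].

(c) For $\nu<\nu_c$, the number of discs in the cluster of a given disc has an exponential tail. For $\nu>\nu_c$, the largest cluster in a large square contains, with probability tending to one, a positive fraction of its discs [4,13].

### The excluded-area condition

Put $\Lambda(C)=\int_{\hat C}\nu/\pi$, $\bar N=\int\nu/\pi$, and $I(t)=\ln t+1/t-1$. The first lemma is the continuum form of a standard lattice reweighting argument [5,6]. It holds at any system size.

**Lemma 1.** *For $t>1$, the probability that some cluster has $N\ge n$ and $N\ge t\Lambda$ is at most $(t\bar N/n)\,e^{-nI(t)}$. For $t<1$, the same bound holds for $N\ge n$ and $N\le t\Lambda$.*

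*Proof.* For connected $x_1,\dots,x_N$, the expected number of clusters with these centres has density $e^{-\Lambda}\prod_i\nu(x_i)/\pi$. Replacing $\nu$ by $t\nu$ multiplies it by $t^Ne^{-(t-1)\Lambda}$. On the clusters in question, this factor is at least $e^{NI(t)}\ge e^{nI(t)}$. At intensity $t\nu/\pi$, the expected number of clusters with $N\ge n$ is at most $t\bar N/n$. ∎

Since $\bar N=O(R^2)$, it follows that

$$\kappa(C_*)=(1+o(1))\,\frac1{|\hat C_*|}\int_{\hat C_*}\nu\qquad\text{whenever }N_*/\ln R\to\infty.\tag{4}$$

Below threshold, $C_*$ is a rare fluctuation of logarithmic size, and (4) does not apply. Lemma 1 limits clusters of critical density to about $2\ln R/I(\nu_c/\nu_0)$ discs. The main step is to show that $C_*$ is strictly larger than this.

**Lemma 2.** *If $\nu_0<\nu_c$, there is $0<\zeta<I(\nu_c/\nu_0)$ such that $N_*\ge(2/\zeta)\ln R$ w.h.p.*

*Proof.* The idea is to raise the density to $\nu_c$ only where it matters for connectivity. Work first at a constant $\nu\in[\nu_0/2,\nu_0]$, and put $\lambda=\nu/\pi$, $\lambda_c=\nu_c/\pi$.

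Let $Q$ be a square of integer side $\ell$, and let $\Sigma$ be its inner boundary strip of width 2. A centre in $Q$ is *anchored* if a chain of discs centred in $Q$ joins it to a centre in $\Sigma$. Let $H$ be the union of $\Sigma$ and the points of $Q$ within distance 2 of an anchored centre. A set of $n$ centres, each anchored within that set, is the full anchored set exactly when $H$ contains no other centre. Its probability density is therefore $\lambda^ne^{-\lambda|H|}$.

Consider the points $z\in3\mathbb Z^2\cap Q$ at distance $d(z)\ge5$ from $\partial Q$, and put $D_z=B(z,0.1)$. Call $z$ *shielded* if the balls of radius 2 about the anchored centres in $B(z,1)\setminus D_z$ cover $B(z,2.1)$. Let $U$ be the union of the $D_z$ with $z$ shielded. Call the anchored centres outside $U$ the *skeleton*.

The shielding centres of $z$ are mutually adjacent, and any neighbour of a centre in $D_z$ is adjacent to one of them. So adding or removing centres in $U$ changes neither $H$, nor $U$, nor the skeleton. A skeleton of $n_s$ centres thus has density

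$$\lambda^{n_s}e^{-\lambda(|H|-|U|)},\tag{5}$$

and, given the skeleton, the centres in $U$ are Poisson with intensity $\lambda$.

Let $s$ and $u$ be the means of $n_s$ and $|U|$ at $\lambda_c$. Differentiating the normalization of (5) gives $s=\lambda_cE_{\lambda_c}(|H|-|U|)$.

Define a trial law $P'$ by drawing the skeleton at intensity $\lambda_c$ and filling $U$ at intensity $\lambda$. Under $P'$ the mean number of anchored centres is $s+\lambda u$. By (5),

$$E'\ln\frac{dP'}{dP_\lambda}=s\ln\frac{\lambda_c}{\lambda}-(\lambda_c-\lambda)\frac{s}{\lambda_c}=s\,I(\nu_c/\nu).\tag{6}$$

Next we bound $u$ from below. A crossing of a square of side $d$ starts within distance 1 of one of $\lceil d\rceil$ fixed points. By (b) and translation invariance, at $\lambda_c$ an occupied path joins $B(z,1)$ to $\partial Q$ with probability at least $c/d(z)$. Such a path anchors a centre in $B(z,2)$, since a chain cannot jump over $\Sigma$.

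The covering of $B(z,2.1)$ by balls about centres in $B(z,1)\setminus D_z$ is an increasing event of fixed positive probability. Three centres near the corners of an equilateral triangle, at distance $0.9$ from $z$, suffice. Together the two events make $z$ shielded. The Harris inequality gives

$$u\ge c'\sum_z 1/d(z)\ge c''\ell\ln\ell.\tag{7}$$

Now place $k$ copies of $Q$ in a row. Under independent copies of $P'$, the law of large numbers applies both to the number of anchored centres and to the logarithm in (6). Hence under $P_\lambda$ there are at least $k(s+\lambda u-o(1))$ anchored centres with probability at least $e^{-k(sI(\nu_c/\nu)+o(1))}$.

Divide the strips into cells of side $1/2$. All cells contain a centre with probability at least $e^{-c_0\ell k}$, where $c_0$ depends only on $\nu_0$. In that case all anchored centres belong to one cluster. Both events are increasing. So a row of length $O(n)$ contains a cluster of at least $n$ discs with probability at least $e^{-n(\zeta_0+o(1))}$, where

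$$\zeta_0=\frac{s\,I(\nu_c/\nu)+c_0\ell}{s+\lambda u}.$$

By (7) we can fix $\ell$ so that $\zeta_0<I(\nu_c/\nu_0)$ at $\nu=\nu_0$. By continuity this persists for some $\nu<\nu_0$. Choose $\zeta$ between $\zeta_0$ and $I(\nu_c/\nu_0)$, and take $n=\lceil(2/\zeta)\ln R\rceil$.

The region $\nu(x)>\nu$ contains at least a constant times $R^2/\ln R$ disjoint rows. They succeed independently, each with probability at least $R^{-2\zeta_0/\zeta-o(1)}$. So w.h.p. one succeeds. ∎

This also locates the largest cluster. For all $M$ and $\epsilon_1>0$ there is $\epsilon>0$ such that

$$\nu_0>\nu_c-\epsilon\quad\Longrightarrow\quad N_*\ge M\ln R\ \text{ and }\ \hat C_*\subset\{\nu>\nu_c-\epsilon_1\}\quad\text{w.h.p.}\tag{8}$$

The first claim holds because $N_*$ increases with the profile and $I(t)\to0$ as $t\to1$.

For the second, suppose a cluster has at least $n=\lceil M\ln R\rceil$ discs and its excluded region meets $\{\nu\le\nu_c-\epsilon_1\}$. It then contains $n$ connected discs within distance $2n$ of a point of that set. For large $R$, we have $\nu\le\nu_c-\epsilon_1/2$ there. By (c), the probability of this is $O(R^2e^{-cn})$. It vanishes once $M$ is large in terms of $\epsilon_1$, which we may assume.

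*Proof of Theorem 1.* Let $\nu_0<\nu_c$, and choose $1<t<\nu_c/\nu_0$ with $I(t)>\zeta$. By Lemma 1, w.h.p. every cluster of at least $(2/\zeta)\ln R$ discs has $N<t\Lambda\le t\nu_0|\hat C|/\pi$. By Lemma 2 this includes $C_*$, so $\kappa(C_*)<t\nu_0<\nu_c$.

For $\nu_0=\nu_c$, combine (4) and (8).

Let $\nu_0>\nu_c$. By (c) and (4), $|\hat C_*|\ge cR^2$ w.h.p. Consider the event that $x$ lies in the excluded region of a cluster of diameter at least $L$. It is increasing and depends only on the discs within distance $L+6$. By (b), its probability at density $\nu_c+2\delta'$ is as small as we wish if we take $L$ large and then $\delta'$ small.

The area of such points in $\{\nu\le\nu_c+\delta'\}$ then has mean below $cR^2/4$, and its variance is $O(R^2)$. So w.h.p. at least half of $\hat C_*$ lies in $\{\nu>\nu_c+\delta'\}$. By (8), all of it lies in $\{\nu>\nu_c-\delta'/4\}$. Now (4) gives $\kappa(C_*)\ge\nu_c+\delta'/4$ w.h.p. ∎

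### The covered-area condition

Following Kesten's idea [7], we first show that occupied circuits erase the memory of distant connections.

Put $\rho_j=10^j$ for $j\ge1$. Let $O_j$ be the event that an occupied circuit surrounds the origin in $2\rho_j\le|y|\le3\rho_j$. Let $G_j$ require in addition a circuit in $7\rho_j\le|y|\le8\rho_j$ and an occupied crossing of $2\rho_j\le|y|\le8\rho_j$. By (a) and (b), there is $p>0$ with $P(G_j)\ge2p$ for all $j$ and all constant $\nu\ge\nu_c$.

Let $\mathcal A_j$ be the class of events $\{0\leftrightarrow Y\}$ of positive probability in which the discs centred outside $B(\rho_j)$ are frozen, and $Y$ is a closed set outside $B(\rho_j+1)$. Let $\mathcal I_j$ be the smallest closed interval containing $E[K(0)\mid A]$ for all $A\in\mathcal A_j$. Conditioning on an annulus shows that $\mathcal I_{j+1}\subset\mathcal I_j$.

**Lemma 3.** *For any intensity with $P(G_i)\ge p$ for all $i<j$, the interval $\mathcal I_j$ has length at most $(1-p)^{j-1}$.*

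*Proof.* First freeze all discs centred outside $B(1)$, and let $w=E\,K(0)$. The event $A$ then says that some centre falls in a fixed subset of $B(1)$, whose mean occupation is some $a\le w$. Hence

$$E[K(0)\mid A]=w+\frac a{e^a-1}\in\Big[\frac w{1-e^{-w}},\,w+1\Big].\tag{9}$$

Averaging over the frozen discs settles $j=1$.

For the induction, take $A\in\mathcal A_{j+1}$ and write $\rho=\rho_j$. Let $\omega_1,\omega_2,\omega_3$ be the centres in $B(\rho)$, $B(4\rho)\setminus B(\rho)$ and $B(10\rho)\setminus B(4\rho)$. We always have $E[K(0)\mid A,\omega_2]\in\mathcal I_j$.

On $O_j$, choose a circuit $\Gamma$ by a fixed rule depending only on $\omega_2$. Then $A=\{0\leftrightarrow\Gamma\}\cap\{\Gamma\leftrightarrow Y\}$. The first event depends only on $\omega_1,\omega_2$, and the second does not depend on $\omega_1$. So on $O_j$ the value $E[K(0)\mid A,\omega_2]$ is the same for all $A$.

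Let $F=\{0\leftrightarrow\partial B(3\rho)\}$, and let $V$ be the event that an occupied path joins $\partial B(7\rho)$ to $Y$. Then $F$ depends on $\omega_1,\omega_2$, the event $G_j$ on $\omega_2,\omega_3$, and $V$ on $\omega_3$. Also

$$F\cap G_j\cap V\subset A\subset F\cap V.$$

Thus $P(A)\le P(F)P(V)$. The Harris inequality in $\omega_3$ gives

$$P(A\mid\omega_2)\ge P(F\mid\omega_2)\,P(G_j\mid\omega_2)\,P(V).$$

The law of $\omega_2$ given $A$ therefore dominates the measure

$$\mu(d\omega_2)=\frac{P(F\mid\omega_2)\,P(G_j\mid\omega_2)}{P(F)}\,P(d\omega_2).$$

This measure does not depend on $A$ and is supported on $O_j$. Its mass is $P(F\cap G_j)/P(F)\ge p$. Its contribution to $E[K(0)\mid A]$ is common to all $A$, and the remaining mass, at most $1-p$, averages values in $\mathcal I_j$. ∎

*Proof of Theorem 2.* For $\rho>\rho_j+1$, the expectation in (2) lies in $\mathcal I_j$ and is continuous in $\nu$. Lemma 3 gives uniform convergence, hence continuity of $\bar\eta$. The bounds follow from (9).

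Since $\pi N(C)=\int_CK$, proving (3) amounts to bounding $\int_{C_*}(K-\bar\eta(\nu))$.

Fix a small $\gamma>0$. Choose $J$ with $(1-p)^{J-1}\le\gamma/3$, and put $m=\rho_{2J+1}$. Call $x$ *enclosed* if $O_j$, translated to $x$, occurs for some $J\le j\le2J$. For enclosed $x$, take the largest such $j$, with circuit $\Gamma_x$ and *inner ball* $B(x,\rho_j)$. Put

$$k(x)=E[K(x)\mid x\leftrightarrow\Gamma_x,\ \text{discs centred outside the inner ball}].$$

If the connection is impossible, set $k(x)=\bar\eta(\nu(x))$.

Let $\Omega=\{\nu>\nu_c-\epsilon_1\}$. For $x\in\Omega$ and large $R$, the density on $B(x,m)$ is within $2\epsilon_1$ of the constant $\max(\nu(x),\nu_c)$. We can therefore fix $\epsilon_1$ so that two things hold for all $x\in\Omega$:

- $P(G_j)\ge p$ around $x$ for all $j\le2J$;
- $E[K(x)\mid x\leftrightarrow\partial B(x,2\rho_J)]$ is within $\gamma/3$ of its value at that constant density.

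Apply Lemma 3 to both media, and use the independence of the $O_j$. This gives

$$|k(x)-\bar\eta(\nu(x))|\le\gamma,\qquad P(x\text{ not enclosed})\le\gamma\qquad(x\in\Omega).\tag{10}$$

By (8) we may assume $C_*\subset\Omega$ and $N_*\ge M\ln R$, with $M$ as large as we need. A maximal disjoint family of discs of $C$, enlarged to radius 4, covers $\hat C$. So $|\hat C|\le16|C|$, and Lemma 1 with $t=2$ gives

$$\pi N_*\le32\nu_1|C_*|\quad\text{w.h.p.}\tag{11}$$

*Enclosed points.* Consider the enclosed points of $\Omega$ on a lattice $v+3m\mathbb Z^2$. Condition on their inner radii and on all discs centred outside their inner balls. The radii are determined by those discs, so the contents of the inner balls remain independent and Poisson.

The conditioning fixes which circuits lie in a common cluster, because a path through the interior of a circuit can be rerouted along it. The variables

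$$X_x=(K(x)-k(x))\,1\{x\leftrightarrow\Gamma_x\}$$

are independent, have mean zero, and obey $|X_x|\le K(x)+\nu_1+1$. Hence $Ee^{tX_x}\le e^{c_1t^2}$ for $|t|\le1$, with $c_1=c_1(\nu_1)\ge1$.

Take $\alpha=\gamma/9m^2$ and $t=\alpha/c_1$. For a connected group of $g$ circuits, the exponential Markov inequality gives

$$P\Big(\big|\textstyle\sum X_x\big|>\alpha g+y\Big)\le2e^{-\alpha y/c_1}.$$

There are $O(R^2)$ groups. So the largest excess $Z_v=\max\,(|\sum X_x|-\alpha g)_+$ has mean at most $(4c_1/\alpha)\ln R$ for large $R$.

Since $|C_*|>\pi m^2$, an enclosed $x$ lies in $C_*$ exactly when $x\leftrightarrow\Gamma_x$ and $\Gamma_x\subset C_*$. The group belonging to $C_*$ has $g\le|C_*|$, since each circuit accounts for a separate unit disc. Integrate over $v\in[0,3m)^2$ and apply Markov's inequality to $\int Z_v\,dv$. With probability at least $1-\gamma-o(1)$,

$$\Big|\int_{C_*,\ \rm enclosed}(K-k)\Big|\le\gamma|C_*|+\int Z_v\,dv\le2\gamma|C_*|.\tag{12}$$

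The last step uses (11), with $M$ large in terms of $\gamma$, $m$ and $\nu_1$.

*Points that are not enclosed.* Here we adapt a tree-splitting argument of Hutchcroft [14]. Call a connected family of discs *big* if it has more than $n$ discs, or exactly $n$ discs including one with mark at most $q$. Choose $n$ and $q$ so that no big family exists with probability exactly $\beta=\delta/4$. If one exists, then $C_*$ is big and $N_*\ge n$.

Let $W$ be the maximal number of disjoint big families. The BK inequality gives $P(W\ge i)\le(1-\beta)^i$, so $EW\le1/\beta$.

The Euclidean minimal spanning tree of a cluster joins only overlapping discs and has degree at most 6. Root it, and repeatedly cut off a minimal rooted subtree with more than $n$ vertices. Each piece has at most $6n+1$ vertices, and at most $n$ remain. So the big clusters together contain at most $8nW$ discs.

The function $K(x)1\{x\text{ lies in a big cluster}\}$ is increasing, while "not enclosed" is a decreasing event. By the Harris inequality and (10), the integral of their product over $\Omega$ has mean at most $8\pi n\gamma/\beta$. Markov's inequality and (11) give, with probability at least $1-2\beta-o(1)$,

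$$\int_{C_*,\ \rm not\ enclosed}K\le\frac{8\pi n\gamma}{\beta^2}\le\frac{256\,\nu_1\gamma}{\beta^2}\,|C_*|.\tag{13}$$

On $C_*$ we have $|K-\bar\eta|\le(\nu_1+2)K$. Combining (10), (12) and (13), the difference in (3) is at most

$$\gamma\,\big[3+256\,\nu_1(\nu_1+2)/\beta^2\big]$$

with probability at least $1-2\beta-\gamma-o(1)$. Taking $\gamma$ small proves (3). ∎

## 3. Comparison to the Pb–Pb and S–U Analysis

We keep the dissociation rule of [1]: a charmonium state disappears if it is formed inside the percolating cluster of partons able to resolve it. Let the formation points be independent of the disc positions, with continuous density $R^{-2}\varrho(x/R)$. Let $D$ be the probability of formation inside $C_*$. The survival probability is $S=1-\sum_if_iD_i$, where $f_i$ is the share of the J/ψ yield from state $i$, and $D_i$ is evaluated at the relevant resolution scale.

Let $\theta(\nu)$ be the fraction of a uniform plane covered by the infinite cluster. Then

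$$\limsup_{R\to\infty}D\le\int\varrho(x)\,\theta(\varphi(x))\,d^2x,\tag{14}$$

and $D$ converges to the right side if $\{\varphi>\nu_c\}$ is connected. This is a weighted form of Penrose's law of large numbers [4], and we recall the argument.

For $\nu_0<\nu_c$, we have $N_*=O(\ln R)$, so $D\to0$. Otherwise $|C_*|\to\infty$, so a point of $C_*$ is connected to any fixed distance $L$. Letting $R\to\infty$ and then $L\to\infty$ gives (14).

For equality, take a compact connected part of $\{\varphi>\nu_c\}$ and scale it by $R$. By (b), w.h.p. it carries a connected net of occupied crossings with mesh $(\ln R)^2$. Crossings of rectangles of doubling size join a path from $x$ to distance $L$ to this net, except with probability $O(e^{-cL})$. As the compact part exhausts the region, all other large clusters hold a vanishing fraction of the discs. The net therefore belongs to $C_*$, and equality follows.

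Suppose the profile has a single non-degenerate maximum at $x_0$, with Hessian $-h$, and $\varrho(x_0)>0$. Near the peak, the area of $\{\varphi>\nu\}$ is $2\pi(\nu_0-\nu)/\sqrt{\det h}$ to leading order. So as $\nu_0\downarrow\nu_c$, the limiting suppression is

$$D\simeq\frac{2\pi\varrho(x_0)}{\sqrt{\det h}}\int_{\nu_c}^{\nu_0}\theta(\nu)\,d\nu=o(\nu_0-\nu_c).\tag{15}$$

The last equality uses $\theta(\nu)\to0$ as $\nu\downarrow\nu_c$, which follows from (b).

The suppression thus starts with no jump and with zero slope. The steps in the Pb–Pb and S–U patterns of [1] come from switching on a cluster that already covers a sizeable area. This is a finite-size effect: at the percolation onset, the step height vanishes as $R\to\infty$. If discs share the lattice exponent $5/36$ for $\theta$, as expected, then (15) gives $D\propto(\nu_0-\nu_c)^{41/36}$.

The global threshold is also affected. At onset the *peak* density equals $\nu_c$, so the average density of a non-flat profile is smaller. The agreement with $\nu_c$ reported in [1] was inferred from the peak in the derivative of the cluster size. By (15) with constant $\varrho$, that derivative vanishes at the onset in the limit, so its peak does not locate the onset.

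As an example, take a central collision of equal sharp spheres with all nucleons wounded. Then $\varphi=\nu_0\sqrt{1-|x|^2}$ and $\varrho=(2/\pi)(1-|x|^2)$. The mean density $\int\varphi^2/\int\varphi$ at onset is $3\nu_c/4\simeq0.85$. For $\nu_0\ge\nu_c$,

$$D=\frac4{\nu_0^4}\int_{\nu_c}^{\nu_0}\nu^3\theta(\nu)\,d\nu\le(1-e^{-\nu_0})\Big[1-\Big(\frac{\nu_c}{\nu_0}\Big)^4\Big].\tag{16}$$

## 4. Predictions for In–In and Other Symmetric Systems

Since only the peak density sets the onset, different systems can be compared without knowing the parton distributions. As in [1], let the parton density be the participant density times a factor fixed by energy and resolution. Use the optical Glauber model, for spheres of radius $R_A$ and common density $n_0$.

Let the impact parameter $b$ point along the $x$ axis, and put $z^2=R_A^2-b^2/4$. The two thickness functions are $2n_0\sqrt{u_\pm}$, with

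$$u_\pm=z^2-x^2-y^2\pm bx.$$

Where both $u_\pm$ are positive, the participant density is $2n_0\Phi(u_+,u_-)$, with

$$\Phi(u,v)=\sqrt u\,f(v)+\sqrt v\,f(u),\qquad f(v)=1-e^{-2n_0\sigma\sqrt v}.$$

Here $\sigma$ is the inelastic nucleon–nucleon cross section. The density is zero elsewhere.

With $\tau=2n_0\sigma\sqrt v$, the derivative of $f^2$ is proportional to $e^{-\tau}(1-e^{-\tau})/\tau$, which decreases. So $f^2$ is concave, and each term of $\Phi$ is a geometric mean of concave functions. Thus $\Phi$ is concave, symmetric and increasing. At fixed $u+v$, it decreases with $|u-v|$ and vanishes when either argument does.

It follows that the region $\{\varphi>\nu_c\}$ is convex, so equality holds in (14). The peak lies at the origin and depends on $z$ alone. At a given energy, all symmetric systems therefore percolate at the same $z=z_c$.

At this $z$, a larger nucleus has larger $b$. Its participant density is then no larger at any point, and its overlap region is strictly smaller. Hence **the number of participants at onset decreases strictly with the mass number**. In particular, whenever both systems reach the threshold,

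$$N_{\rm part}^{\,c}(\text{In–In})>N_{\rm part}^{\,c}(\text{Pb–Pb}).\tag{17}$$

The same ordering holds for Cu–Cu and Au–Au at a common RHIC energy.

The values 140 and 125 found in [1] obey (17). NA60 later reported an onset near 80 in In–In [15]. Within this geometry, no retuning of the parton parameters can give 80 for In–In while keeping 125 for Pb–Pb. Any comparison with data must also take account of the later p–A reference measurements at 158 GeV [16].

## 5. Discussion

The condition $\kappa(C_*)=\nu_c$ identifies the percolation onset for every continuous profile, with strict inequalities on both sides. The constant $\eta_c$ is well defined and independent of the profile. Theorem 2 places it between about $1.67$ and $2.13$, consistent with the simulated $1.72$. We have not computed it more precisely. Nor have we shown that $\eta(C_*)$ is monotone in the density, so only the $\kappa$ condition is proved to be both necessary and sufficient.

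Both theorems concern the limit of small partons. Real collisions have $R\approx20$, and the onset will be rounded and shifted by amounts not determined here. Lemma 1 does apply at that size. With $\bar N=2000$, $n=500$ and $t=1.15$ or $0.85$, it shows that, with probability above 95%, every cluster of at least 500 partons has $\kappa$ within 15% of the mean of $\nu$ over its excluded region.

We have assumed Poisson-distributed partons in a smooth profile. Event-by-event fluctuations of nucleon positions are not included, and (17) is proved only for sharp nuclear surfaces.

Finally, a model that removes every state formed above a critical local density [17] corresponds to replacing $\theta$ in (14) by a step function, and gives a linear onset. Percolation gives a softer one. A true discontinuity in the survival probability is therefore not a signature of parton percolation in a large nucleus.
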